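\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\numberwithin{equation}{section}

\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\Oh}[2]{\mathbf{O}^{#1}(#2)}
\newcommand{\AG}{\mathrm{A\Gamma L}(1,8)}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textsl{#2}}

\begin{document}

\title[Four primes and Brauer character degrees]{A four primes theorem for Brauer character degrees of solvable groups}
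\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite solvable groups; Brauer characters; Prime graph}
\subjclass[2020]{20C20, 20D10}

\begin{abstract}
Let $G$ be a finite solvable group, and let $\Delta_p(G)$ be the prime graph on the degrees of its irreducible $p$-Brauer characters. For ordinary characters, a theorem of P\'alfy says that any three vertices of the corresponding graph span an edge. We show that this is false for $\Delta_p(G)$, and we prove the sharp substitute: any four vertices span an edge. Three vertices suffice if $G/\mathbf{O}_p(G)$ has trivial Frattini subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A set of vertices of a graph is called \emph{independent} if no two of its members are adjacent, and the largest size of such a set is the \emph{independence number} of the graph.

Given a finite group $G$ and a prime $p$, let $\cd_p(G)$ be the set of degrees of the irreducible $p$-Brauer characters of $G$, and let $\rho_p(G)$ be the set of primes dividing these degrees. The graph $\Delta_p(G)$ has vertex set $\rho_p(G)$, and two distinct primes are adjacent when their product divides a member of $\cd_p(G)$. If $p$ does not divide $|G|$, this is the ordinary character degree graph. The basic tool for the study of that graph is P\'alfy's three primes theorem \cite{P}: its independence number is at most $2$ when $G$ is solvable. The theorem was later strengthened in \cite{ACDKP}, where the complement graph is shown to be bipartite, and a version for arbitrary finite groups was obtained in \cite{MT}.

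Much less is known for Brauer characters. For solvable $G$, the graph $\Delta_p(G)$ has at most two connected components, of bounded diameter (see the work of Manz, Willems and Wolf \cite{MWW}, and \cite[Chapter~V]{MW}). As far as we know, it has remained open whether P\'alfy's theorem holds for $\Delta_p(G)$, and the largest possible independence number has not been determined. We settle both questions. The first has a negative answer.

\begin{thmA}
Let $x$ be a power of a prime $t$, let $q$ be a prime not dividing $x(x^2-1)$, and set $y=x^q$. Assume that $(y+1)/(x+1)$ is a power of the prime $p$. Then there is a finite solvable group $G$ such that
\[\cd_p(G)=\{1,\ q,\ y(y-1),\ y^2-1\}.\]
In particular, $\{p,q,t\}$ is an independent set of three vertices of $\Delta_p(G)$.
\end{thmA}

For instance, $x=2$ and $q=5$ give a group of order $2^{15}\cdot3\cdot5\cdot11\cdot31$ whose $11$-Brauer character degrees are $1$, $5$, $2^5\cdot31$ and $3\cdot11\cdot31$. Our main result shows that larger independent sets do not occur.

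\begin{thmB}
Let $G$ be a finite solvable group, and let $p$ be a prime.
\begin{enumeratei}
\item Among any four vertices of $\Delta_p(G)$, two are adjacent.
\item If $G/\oh pG$ has trivial Frattini subgroup, then among any three vertices of $\Delta_p(G)$, two are adjacent.
\end{enumeratei}
\end{thmB}

So the maximum of the independence number of $\Delta_p(G)$, over all solvable groups $G$ and all primes $p$, is exactly $3$.

The main obstacle, compared with ordinary characters, is that a prime outside $\rho_p(G)$ need not correspond to a normal Sylow subgroup, even if $\oh pG=1$. For example, $\cd_7(\AG)=\{1,7\}$; this phenomenon is studied in \cite[Section~13]{MW} and \cite{LT}. We control it by showing that, in an action on a module of given characteristic, only one prime can behave in this way (Lemma~\ref{critical}).

The proof of Theorem~B uses three results on orbits of solvable groups: Gluck's theorem on set stabilizers \cite{G}, the description in \cite{MW} of primitive linear groups whose orbit lengths avoid a prime, and Yang's results on primitive linear groups \cite{Y}. Each is recalled in Section~2. From now on, every group is finite and solvable.

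\section{Preliminary results}

The prime $p$ is fixed. We write $\rho$ and $\Delta$ for $\rho_p$ and $\Delta_p$, and ``character'' means irreducible $p$-Brauer character; for a $p'$-group these are the ordinary irreducible characters. The set of prime divisors of $|G|$ is $\pi(G)$. Two primes are said to be non-adjacent also when one of them is not a vertex.

We use the following facts freely (see \cite[Chapter~8]{N}). Let $N\trianglelefteq G$, let $\theta\in\IBr(N)$ have inertia subgroup $T$, and let $\varphi\in\IBr(G)$ lie over $\theta$. Then $\theta(1)|G:T|$ divides $\varphi(1)$, and $\varphi(1)/\theta(1)$ divides $|G:N|$. The character $\theta$ extends to $T$ if it extends to $S$ for every Sylow subgroup $S/N$ of $T/N$; it does extend to $S$ if $S/N$ is cyclic, or a $p$-group, or of order prime to $|N|$. If $\theta$ extends to $T$, the degrees of the characters over $\theta$ are the numbers $|G:T|\theta(1)\beta(1)$ with $\beta\in\IBr(T/N)$. In particular $\Delta(N)$ and $\Delta(G/N)$ are subgraphs of $\Delta(G)$, and $\Delta(N)$ agrees with $\Delta(G)$ on the primes not dividing $|G:N|$.

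We say that $\theta$ \emph{forces} the prime $u$ if $u$ divides the degree of every character of $G$ over $\theta$.

\begin{lemma}\label{product}
Let $N_1,N_2\trianglelefteq G$ with $N_1\cap N_2=1$. If $\theta_i\in\IBr(N_i)$ forces $u_i$ for $i=1,2$, and $u_1\ne u_2$, then $u_1$ and $u_2$ are adjacent in $\Delta(G)$.
\end{lemma}

\begin{proof}
Take a character of $G$ over $\theta_1\times\theta_2$.
\end{proof}

By an \emph{$H$-module} we mean a finite abelian $p'$-group $M$ on which $H$ acts by automorphisms. We write $H_v$ for the stabilizer of $v\in M$, and $M^*$ for the dual group. Let $\Delta(H,M)$ be the graph $\Delta(M^*\rtimes H)$, with vertex set $\rho(H,M)$. The degrees involved are
\begin{equation}\label{degrees}
|H:H_v|\,\beta(1),\qquad v\in M,\quad\beta\in\IBr(H_v).
\end{equation}
A prime \emph{occurs over $v$} if it divides $|H:H_v|$ or lies in $\rho(H_v)$. Thus \emph{a prime divisor of $|H:H_v|$ is adjacent to every other prime that occurs over $v$}. If $L\trianglelefteq H$, a prime that occurs over $v$ for $L$ also does so for $H$. Moreover, $\Delta(L/\cent LZ,Z)$ is a subgraph of $\Delta(H,M)$ for every $L$-submodule $Z$. Adapting a term from \cite{GLPST}, we call a prime \emph{concealed} on $M$ if it divides no orbit length.

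We begin with permutation groups. The four primitive groups below, where $F_{42}=\mathrm{AGL}(1,7)$, will be called \emph{exceptional}. The table lists their orbit lengths on small subsets.
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & S_3 & D_{10} & F_{42} & \AG\\ \hline
\text{points} & 3&5&7&8\\
\text{$2$-subsets} & 3&5&21&28\\
\text{$3$-subsets} & 1&5&14,\ 21&56
\end{array}
\end{equation}

\begin{lemma}\label{perm}
Let $X$ be a primitive group on $\Omega=\{1,\dots,n\}$, where $n>1$.
\begin{enumeratei}
\item If $X$ is not exceptional, some subset of $\Omega$ has orbit length divisible by every prime in $\pi(X)$.
\item There is $\Lambda\subseteq\Omega\setminus\{1\}$ such that $|X:X_1\cap X_\Lambda|$ is divisible by every prime in $\pi(X)$, where $X_\Lambda$ is the set stabilizer. If $X$ is exceptional, $\Lambda$ can be taken non-empty.
\end{enumeratei}
\end{lemma}

\begin{proof}
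By Gluck's theorem (\cite{G}, or \cite[Theorem~5.6]{MW}), $X$ has a regular orbit on subsets unless it is exceptional, or $X=\mathrm{AGL}(1,5)$, or $n\in\{4,9\}$. In the last two cases a $2$-subset works: its orbit has length $10$ if $n=5$, length $6$ if $n=4$, and length $18$ or $36$ if $n=9$, while $X$ is a $\{2,3\}$-group for $n\in\{4,9\}$. This proves (a).

If $X$ is not exceptional, we get (b) by deleting $1$ from the subset in (a). Otherwise $X_1\cap X_\Lambda=1$, where $\Lambda=\{2\}$ if $n\le7$ and $\Lambda=\{2,3\}$ if $n=8$.
\end{proof}

An imprimitive irreducible $H$-module $Y$ can be written as $Y=W_1\oplus\dots\oplus W_n$, with $n>1$, so that $H$ permutes the summands as a primitive group $X$. We call this a \emph{block decomposition} with \emph{top} $X$. The \emph{support} of a vector is the set of indices of its non-zero components. The decomposition is \emph{tight} if $X$ is exceptional and the non-zero vectors of $\bigcup W_i$ form a single $H$-orbit. Part (b) of the next lemma is essentially \cite[Theorem~9.3]{MW}.

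\begin{lemma}\label{tight}
Consider a block decomposition as above.
\begin{enumeratei}
\item If it is not tight and $0\ne w\in W_1$, then some vector has a component conjugate to $w$ and orbit length divisible by every prime in $\pi(X)$.
\item If $u\in\pi(X)$ is concealed on $Y$, then the decomposition is tight and $(X,u)$ is $(S_3,2)$, $(D_{10},2)$ or $(\AG,3)$. If $u=2$, then $Y$ has characteristic $2$.
\end{enumeratei}
\end{lemma}

\begin{proof}
If $X$ is not exceptional, place conjugates of $w$ on the subset of Lemma~\ref{perm}(a), and $0$ elsewhere. If some non-zero $w'\in W_1$ is not conjugate to $w$, place $w$ at $1$, conjugates of $w'$ on the set $\Lambda$ of Lemma~\ref{perm}(b), and $0$ elsewhere. This proves (a). Now (b) follows from (a) and \eqref{table}, since a tight decomposition gives an orbit of length $n(|W_1|-1)$.
\end{proof}

We turn to primitive modules. If $|Y|=t^n$ with $t$ prime, then $\Gamma(Y)$ is the group of semilinear maps of $Y=\FF_{t^n}$, and $\Gamma_0(Y)$ is its subgroup of multiplications. A linear group is \emph{semilinear} if it lies in $\Gamma(Y)$ for some identification of $Y$ with $\FF_{t^n}$.

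\begin{lemma}\label{primitive}
Let $Y$ be a faithful primitive irreducible $H$-module, where $H$ is not semilinear. Given three primes in $\pi(H)$, some orbit length is divisible by two of them.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.2]{Y}, $H$ has normal subgroups $U\le F\le A=\cent HU$ with the following properties. The group $U$ is cyclic and acts fixed-point freely on $Y$; we have $|F:U|=e^2$, and each prime divisor of $e$ divides $|U|$; the group $H/A$ is cyclic. If $W$ is an irreducible $U$-submodule and $w=|W|$, then $|Y|=w^{ek}$ for some integer $k$, and $|H:A|$ divides $\dim W$. Since $H$ is not semilinear, $e>1$.

By \cite[Theorem~3.1]{Y}, there is a regular orbit unless $e$ is one of the six values below, so assume that it is. Let $r\ge5$ be in $\pi(H)$, and let $m$ be the number of subgroups of order $r$ in $A/F$. From \cite[Lemma~2.10]{Y} we get
\[
\begin{array}{r|cccccc}
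e & 2&3&4&8&9&16\\ \hline
|A/F|\le & 6&24&72&1296&1152&31104\\
m\le & 0&0&1&1&16&6
\end{array}
\]
Also, by \cite[Lemma~2.4]{Y}, an element of order $r$ fixes at most $w^{\lfloor e/3\rfloor k}$ vectors if it lies in $A\setminus F$, and at most $w^{ek/r}$ vectors if it lies outside $A$.

Let $f$ be the proportion of non-zero vectors whose orbit length is prime to $r$. We claim that $f<1/2$. If $r$ divides $|U|$ then $f=0$, so assume that $r\nmid|F|$.

Suppose that $r$ divides $|A|$. Each vector counted by $f$ is fixed by a subgroup of order $r$ of $A$. As $U$ is central in $A$, there are at most $me^2$ such subgroups, so
\[f\le me^2\,\frac{w^{\lfloor e/3\rfloor k}-1}{w^{ek}-1}.\]
Since $|U|$ divides $w-1$, we have $w\ge3$, and $w\ge4$ if $e=9$. For $e=4,8,9,16$ we get $f\le16/40$, $64/3^6$, $1296/4^6$, $1536/3^{11}$ respectively.

Suppose that $r\nmid|A|$. Then $w=w_0^r$ for an integer $w_0$, and $w_0\ge3$ because $2$ or $3$ divides $w-1$. Thus $w\ge3^5$. The subgroups of order $r$ of $H$ are conjugate under $A$, and therefore
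\[f\le|A|\,w^{-4e/5}<|A/F|\,e^2\,3^{5-4e}.\]
This is less than $1/2$ if $e\ge3$. If $e=2$, an element of order $r$ centralizes $F/U$ and $A/F$, hence $A/U$. So it has at most $|U|$ conjugates under $A$, and $f<w^{-3/5}<1/2$.

The claim settles the case where two of the three given primes are at least $5$. Otherwise they are $2$, $3$ and $r$. Then $2$ or $3$ divides $|U|$, hence the orbit length of every non-zero vector, and the claim applies again.
\end{proof}

The following description is well known.

\begin{lemma}\label{gamma}
Let $H\le\Gamma(Y)$ with $|Y|=t^n$, and let $u\in\pi(H)$ be concealed on $Y$. Then $N=\Oh{u'}H=A\rtimes C$, where $A\le\Gamma_0(Y)$, $C$ is a cyclic $u$-group and $\cent AC=1$. The stabilizers in $N$ of the non-zero vectors are precisely the conjugates of $C$. Furthermore, $|C|$ divides $n$, $u\nmid t^n-1$, and
\[|A|=(t^n-1)/(t^{n/|C|}-1).\]
\end{lemma}

\begin{proof}
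The group $A=N\cap\Gamma_0(Y)$ acts fixed-point freely, so $u\nmid|A|$. As $N$ is generated by $u$-elements, the cyclic group $N/A$ is a $u$-group, and $A=[A,C]$ for a Sylow $u$-subgroup $C$. So $\cent AC=1$. The stabilizer of a non-zero vector contains a conjugate of $C$ and meets $A$ trivially, hence equals that conjugate.

In particular $C$ is conjugate in $\Gamma(Y)$ to a group of field automorphisms, so it fixes $t^{n/|C|}-1$ non-zero vectors. Counting the non-zero vectors gives $|A|$. Finally, $t^n\equiv t^{n/|C|}\pmod u$, so $u\mid t^n-1$ would imply $|A|\equiv|C|\equiv0\pmod u$.
\end{proof}

Recall Zsigmondy's theorem: for $d>1$ there is a prime $\ell_d$ modulo which $t$ has order $d$, except possibly when $d=2$ and $t$ is odd, or $(t,d)=(2,6)$. We write $n_u$ for the $u$-part of $n$. In Lemma~\ref{gamma}, such a prime $\ell_d$ divides $|A|$ whenever $n_u\mid d\mid n$. Primes of this kind are used in a similar way, for class sizes, in the proof of \cite[Theorem~4.1]{DPSS}; here we must also avoid $p$.

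\begin{lemma}\label{gammapair}
Let $H\le\Gamma(Y)$, and let $b,c\in\pi(H)$ be distinct. If both are concealed on $Y$, or neither is, then they are adjacent in $\Delta(H,Y)$.
\end{lemma}

\begin{proof}
Write $|Y|=t^n$ and $A=H\cap\Gamma_0(Y)$. Suppose that both primes are concealed. By Lemma~\ref{gamma}, both divide $n$ and neither divides $t^n-1$. So $\ell_d$ exists for $d=n_b$, $n_c$ and $n_bn_c$, and these three distinct primes divide $|A|$. Let $R\le A$ have order $\ell_{n_bn_c}$ if this prime is not $p$, and order $\ell_{n_b}\ell_{n_c}$ otherwise. Then $R$ is a cyclic normal $p'$-subgroup of $H$, and $bc$ divides $|H:\cent HR|$ by Lemma~\ref{gamma}. A faithful character of $R$ forces both $b$ and $c$.

Suppose that neither prime is concealed. A prime divisor of $|A|$ divides the orbit length of every non-zero vector, so we may assume that $|A|$ is prime to $bc$. The cyclic group $H/A$ acts by affine maps on the abelian group $\Xi=\FF_{t^n}^\times/A$. For $u\in\{b,c\}$, the orbit length of $v\ne0$ is prime to $u$ exactly when the Sylow $u$-subgroup of $H/A$ fixes $vA$. The fixed points form the empty set or a coset of a proper subgroup of $\Xi$. If $u$ is odd, this subgroup cannot have index $2$, because an automorphism of $\Xi$ centralizing a subgroup of index $2$ has order at most $2$. So the two fixed sets have at most $(\frac12+\frac13)|\Xi|$ elements in total, and some orbit length is divisible by $bc$.
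\end{proof}

\begin{proposition}[see {\cite[Theorems~10.4 and~10.5]{MW}}]\label{MW}
Let $U$ be a faithful primitive irreducible $H$-module, and let $u\in\pi(H)$ be concealed on $U$. Then $H$ is semilinear; or $u=3$, $|U|=9$ and $H$ is $\mathrm{SL}(2,3)$ or $\mathrm{GL}(2,3)$; or $u=2$, $|U|=64$ and $H$ has a non-trivial normal $3$-subgroup of index $2$.
\end{proposition}

Together with Lemma~\ref{tight}(b), this gives the following.

\begin{lemma}\label{types}
Let $N=\Oh{u'}N\ne1$, and let $u$ be concealed on the faithful irreducible $N$-module $U$. Then one of the following holds.
\begin{enumeratei}
\item $N$ is semilinear.
\item $u=3$, $|U|=9$ and $N=\mathrm{SL}(2,3)$.
\item $u=2$, $U$ has characteristic $2$, and $N$ maps onto $S_3$ or $D_{10}$.
\item $u=3$, and $U$ has a tight block decomposition with top $\AG$.
\end{enumeratei}
In cases {\rm(b)} and {\rm(d)} there is an orbit of even length.
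\end{lemma}

\begin{lemma}\label{split}
Let $N=\Oh{u'}N$, and let $u$ be concealed on the faithful completely reducible $N$-module $V$. Write $V=\cent VN\oplus U_1\oplus\dots\oplus U_k$ with each $U_j$ irreducible. Assume that $N$ induces a semilinear group on each $U_j$; this is automatic if $u\ge5$, or if $u=3$ and all orbit lengths are odd.

Then $N=A\rtimes C$, where $C$ is an abelian Sylow $u$-subgroup, $\cent AC=1$, and $A=A_1\times\dots\times A_k$. Each $A_j$ is cyclic and non-trivial, acts fixed-point freely on $U_j$, and centralizes the other summands. Moreover, $u$ occurs over $v\in V$ if and only if $A_v$ is not a $p$-group.
\end{lemma}

\begin{proof}
The two sufficient conditions come from Lemma~\ref{types}. Let $N_j=A_j\rtimes C_j$ be the group induced on $U_j$, as in Lemma~\ref{gamma}. Embed $N$ in $\prod N_j$ and set $A=N\cap\prod A_j$. Then $N=A\rtimes C$ with $C$ an abelian Sylow $u$-subgroup.

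Choose any Sylow $u$-subgroup of each $N_j$, and a vector $v_j\in U_j$ having it as stabilizer. Some Sylow $u$-subgroup of $N$ fixes $\sum v_j$, and it projects onto all the chosen subgroups. Therefore $|A:\cent AC|\ge\prod|A_j|$, which gives $A=\prod A_j$ and $\cent AC=1$.

For $v\in V$ we have, up to conjugation, $N_v=A_v\rtimes C$. If $A_v$ is a $p$-group, all characters of $N_v$ are linear. Otherwise a non-trivial character of $\oh{p'}{A_v}$ has orbit length divisible by $u$.
\end{proof}

\begin{defn}
Let $t\ne p$ be a prime. A prime $u$ is \emph{$t$-critical} in each of the following cases: $p=2$ and $t=u=3$; $p=7$ and $u=3$; $p\notin\{2,7\}$ and the order of $t$ modulo $p$ is a power of $u$ larger than $1$.
\end{defn}

For each $t$ there is \emph{at most one} $t$-critical prime, and it divides $p-1$ unless $p=2$. Note that complete reducibility is not assumed in the next lemma.

\begin{lemma}\label{critical}
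Let $M$ be an $L$-module of $t$-power order on which $\Oh{u'}L$ acts non-trivially. If $u$ is concealed on $M$ and $u\notin\rho(L)$, then $u$ is $t$-critical. If moreover $u=2$, then $t=2$ and $p-1$ is a power of $2$.
\end{lemma}

\begin{proof}
If $\Oh{u'}L$ centralized all its composition factors on $M$, it would induce a non-trivial $t$-group. Then $u=t$, and $u$ would not be concealed. So it induces a group $N\ne1$ on some composition factor $U$. The prime $u$ is concealed on $U$ and $u\notin\rho(N)$. We go through the cases of Lemma~\ref{types}.

In case (a), use the notation of Lemma~\ref{gamma}. Here $A$ is a $p$-group by Lemma~\ref{split}. As $u\nmid t^n-1$, the prime $\ell_{n_u}$ exists. It divides $|A|$, so it equals $p$; thus $p$ is odd and $t$ has order $n_u$ modulo $p$. If $u=2$, then $t=2$ and the divisor $2^{n/2}+1$ of $|A|$ is a power of $p$, so $p-1$ divides $2^{n/2}$. In particular, $p=7$ implies $u=3$.

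In case (b), $N$ maps onto $\mathrm{Alt}(4)$, so $p=2$. In case (c), $p$ is $3$ or $5$, and $t=2$ has order $2$ or $4$ modulo $p$. In case (d), $N$ maps onto the non-abelian group of order $21$, so $p=7$.
\end{proof}

The last result of this section describes two non-adjacent primes that are concealed on the same irreducible module.

\begin{proposition}\label{two}
Let $b,c\in\pi(N)$ be distinct, with $N=\Oh{\{b,c\}'}N$. Let $Z$ be a faithful irreducible $N$-module of characteristic $t$. Assume that $b$ and $c$ are concealed on $Z$ and non-adjacent in $\Delta(N,Z)$. Then $Z$ has a tight block decomposition $Z_1\oplus\dots\oplus Z_m$, with top $X$, such that the following holds up to interchanging $b$ and $c$.
\begin{enumeratei}
\item Either $b=t=2$ and $X\in\{S_3,D_{10}\}$, or $b=3$ and $X=\AG$.
\item The prime $c$ is $t$-critical, and neither $c$ nor $p$ divides $|X|$.
\item There is $k>1$ such that a vector with support of size $j$ has an $\Oh{c'}N$-orbit of length $k^j$.
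\end{enumeratei}
\end{proposition}

\begin{proof}
If $Z$ were primitive, Proposition~\ref{MW}, applied to both primes, would show that $N$ is semilinear, against Lemma~\ref{gammapair}. So take a block decomposition. One of the two primes, say $b$, divides $|X|$. Lemma~\ref{tight}(b) gives tightness and (a), and shows that $c\nmid|X|$. Thus $c$ is odd, and $c=3$ implies $b=t=2$ and $X=D_{10}$.

Hence Lemma~\ref{split} applies to $\Oh{c'}N=A\rtimes C$, with irreducible summands chosen inside the $Z_i$. Collecting factors, we get $A=A^{(1)}\times\dots\times A^{(m)}$, where $A^{(i)}\ne1$ is the centralizer in $A$ of $\bigoplus_{j\ne i}Z_j$. These factors are permuted transitively by $N$. Together with tightness, this proves (c).

Suppose that $A$ is not a $p$-group. Take $0\ne v\in Z_1$, and $\Lambda\ne\emptyset$ as in Lemma~\ref{perm}(b). The group $R=\prod_{i\ne1}\oh{p'}{A^{(i)}}$ is normal in $N_v$. Let $\lambda\in\Irr(R)$ be non-trivial exactly on the factors indexed by $\Lambda$, and let $T$ be its stabilizer in $N_v$. Then $T$ maps into $X_1\cap X_\Lambda$, so $b$ divides $|N:T|$. Since $\cent AC=1$, no Sylow $c$-subgroup of $N$ fixes $\lambda$, so $c$ divides $|N:T|$ too. But $|N:T|$ divides one of the degrees \eqref{degrees}, a contradiction.

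So $A$ is a $p$-group, $c\notin\rho(N)$, and $c$ is $t$-critical by Lemma~\ref{critical}. We cannot have $c=t=3$, so $p\ne2$ and the odd prime $c$ divides $p-1$. Thus $p\ge7$, and $p=7$ implies $c=3$ and $X=D_{10}$. Hence $p\nmid|X|$.
\end{proof}

\section{Proof of Theorem A}

The groups are extensions of a group of prime power order by a semilinear group. Extensions of this shape are a known source of examples for ordinary degree graphs; see \cite{L}.

\begin{proof}[Proof of Theorem~A]
Note that $q\ge5$. Let $K=\FF_{y^2}$, and consider the Sylow $t$-subgroup of $\mathrm{SU}(3,y)$ in the form
\[T=\{(\alpha,\beta)\in K^2:\ \beta+\beta^y+\alpha^{1+y}=0\},\]
with product $(\alpha,\beta)(\gamma,\delta)=(\alpha+\gamma,\ \beta+\delta-\alpha^y\gamma)$. The elements with $\alpha=0$ form a central subgroup $Z$ of order $y$, and $T/Z$ is the additive group of $K$. For $\alpha\ne0$, the map $\gamma\mapsto\alpha\gamma^y-\alpha^y\gamma$ has $y$ values, so the commutators with any element of $T\setminus Z$ fill $Z$. It follows that over each non-trivial character of $Z$ there lies a unique character of $T$, of degree $y$.

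Let $a\in K^\times$ act on $T$ by $(\alpha,\beta)\mapsto(a\alpha,a^{1+y}\beta)$. Let $C=\operatorname{Gal}(K/\FF_{x^2})$, of order $q$, act on both coordinates. Set
\[H=K^\times\rtimes C,\qquad G=T\rtimes H.\]
Then $T$ is a normal Sylow $t$-subgroup with $t\ne p$, and each of its characters extends to its inertia subgroup. The group $K^\times$ is transitive on the non-trivial characters of $T/Z$, and on those of $Z$. So there are three orbits on $\Irr(T)$ to consider.

The prime $p$ is odd and divides $y+1$. Hence $\FF_y^\times$ is a normal $p'$-subgroup of $H$, and $C$ acts non-trivially on it. Since $K^\times$ is abelian of index $q$, the degrees over $1_T$ are $1$ and $q$.

A non-trivial linear character of $T$ has a stabilizer of order $q$ in $H$. The only degree over it is $y^2-1$.

Let $S$ be the stabilizer in $H$ of a non-linear character of $T$. It has index $y-1$, and contains with index $q$ the subgroup $E\le K^\times$ of order $y+1$. The greatest common divisor of $x+1$ and $(y+1)/(x+1)$ divides $q$, so it is $1$. Thus $E=E_0\times\oh pE$ with $|E_0|=x+1$. As $E_0\le\FF_{x^2}^\times$ is central in $H$, the group $S/\oh pE$ is abelian. Hence all Brauer characters of $S$ are linear, and the only degree here is $y(y-1)$.

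This gives $\cd_p(G)$. Since $y^2\equiv x^2\pmod q$, the prime $q$ divides only the degree $q$. Likewise $t$ divides only $y(y-1)$, and $p$ divides only $y^2-1$.
\end{proof}

\section{Proof of Theorem B}

We first prove part (b), in the language of modules. Part (a) will then be reduced to it.

\begin{theorem}\label{module}
Let $V$ be a faithful completely reducible $H$-module, possibly of mixed characteristic. Then among any three vertices of $\Delta(H,V)$, two are adjacent.
\end{theorem}

\begin{proof}
Suppose that $\pi=\{a,b,c\}$ is an independent set of three vertices. Replacing $H$ by $\Oh{\pi'}H$, we may assume that $H$ is generated by $\pi$-elements. Set $G=V^*\rtimes H$, and $N_u=\Oh{u'}H$ for $u\in\pi$. If $N_u$ acts non-trivially on an irreducible $H$-submodule, then it fixes no non-zero vector there.

\step{1}{For $u,u'\in\pi$, there is an irreducible submodule on which both $N_u$ and $N_{u'}$ act non-trivially. If a prime in $\pi$ is not concealed on the irreducible submodule $Y$, then $N_a$, $N_b$ and $N_c$ all act non-trivially on $Y$.}

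The subgroup $G_u=[V^*,N_u]N_u$ is normal in $G$, and $V^*N_u=\cent{V^*}{N_u}\times G_u$ has index prime to $u$. So $G_u$ has a character of degree divisible by $u$. If the first claim fails for $u\ne u'$, then $G_u\cap G_{u'}=1$, against Lemma~\ref{product}.

For the second claim, choose a complement to $Y$ in $V$, so that $Y^*\trianglelefteq G$. If $N_u$ centralizes $Y$, then $G_u\cap Y^*=1$, while some element of $Y=\Irr(Y^*)$ forces a prime in $\pi\setminus\{u\}$. This contradicts Lemma~\ref{product} as well.

\step{2}{Some prime in $\pi$ is not concealed on some irreducible submodule $Y$.}

Assume the contrary. By Step~1, for each pair $\{u,u'\}\subset\pi$ there is an irreducible $N_uN_{u'}$-submodule to which Proposition~\ref{two} applies. So each pair contains $2$ or $3$, and we may write $\pi=\{2,3,c\}$. In that proposition the top has even order. Applying it to $\{2,3\}$ and $\{2,c\}$, we thus find that $3$ and $c$ are both $2$-critical, which is impossible.

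\smallskip
Fix such a $Y$, of characteristic $t$ say, and write $V=Y\oplus V'$ as an $H$-module. All three primes divide $|H/\cent HY|$. Two of them are both concealed or both not concealed on $Y$, so Lemmas~\ref{primitive} and~\ref{gammapair} show that $Y$ is imprimitive. Take a block decomposition $Y=W_1\oplus\dots\oplus W_n$, with top $X=H/B$. The set $\sigma=\pi\cap\pi(X)$ is non-empty. For $u\in\pi\setminus\sigma$ we have $N_u\le B$, and every Sylow $u$-subgroup of $H$ acts non-trivially on every $W_i$.

\step{3}{We have $|\sigma|=1$.}

Suppose that $a,b\in\sigma$. By Lemma~\ref{tight}(a) the decomposition is tight. By \eqref{table}, we have $\sigma=\{2,3\}$ if $X$ is $S_3$ or $F_{42}$, $\sigma=\{2,5\}$ if $X=D_{10}$, and $\sigma=\{2,3\}$ or $\{3,7\}$ if $X=\AG$. In particular $c\nmid|X|$, so $c$ is odd.

Take $v\in Y$ with support $\{2\}$ if $n\le5$, and $\{2,3\}$ otherwise. By \eqref{table}, for every $w\in W_1$ the orbit length of $v+w$ is divisible by a prime in $\sigma$. So $c$ does not occur over $v+w$. Since $B_{v+w}=(B_v)_w$, it follows that $B_v$ contains a Sylow $c$-subgroup of $H$, that $c\notin\rho(B_v)$, and that $c$ is concealed on the $B_v$-module $W_1$. By Lemma~\ref{critical}, $c$ is $t$-critical.

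If $p=2$, then $c=t=3$ and $X=D_{10}$; but then the orbit length $5(|W_1|-1)$ is divisible by $10=ab$. So $c$ divides $p-1$ and $p\ge7$, where $p=7$ implies $c=3$ and $X=D_{10}$. In all cases $p\nmid|X|$. This excludes $X=F_{42}$, which has a character of degree $6$.

Let $K$ be the kernel of the map from $G$ onto $X$, or onto $X/\oh2X$ if $\sigma=\{3,7\}$. As $c\nmid|G:K|$, there is $\theta\in\IBr(K)$ of degree divisible by $c$. All degrees over $\theta$ are then prime to $ab$. So the inertia subgroup $T$ of $\theta$ has index prime to $ab$, and $T/K$ is one of
\[S_3,\quad D_{10},\quad C_7\rtimes C_3,\quad C_2^3\rtimes C_3,\quad\AG,\]
all of them non-abelian. In each case $T/K$ has a character of degree $a$ or $b$.

Let $S/K$ be a Sylow $u$-subgroup of $T/K$, with $u\in\sigma$. Restrict to $S$ a character of $T$ over $\theta$. Each constituent has degree $\theta(1)$ times a power of $u$, and the sum of these degrees is prime to $u$; so $\theta$ extends to $S$. The other Sylow subgroups of $T/K$ are cyclic, so $\theta$ extends to $T$. Hence some degree over $\theta$ is divisible by $a$ or $b$, a contradiction.

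\smallskip
From now on, $\sigma=\{a\}$.

\step{4}{Both $b$ and $c$ are concealed on the $B$-module $W_1$.}

Suppose that $b$, say, divides $|B:B_w|$ for some $w\in W_1$. Then $b$ divides the orbit length of every vector having a component conjugate to $w$. By Lemma~\ref{tight}(a) the decomposition is tight. So $b$ divides the orbit length of $y+v'$ for all $0\ne y\in Y$ and $v'\in V'$, and neither $a$ nor $c$ occurs over these vectors. As $H_{y+v'}\le H_{v'}$, both $a$ and $c$ are concealed on the whole of $V$.

By Lemma~\ref{tight}(b), $c$ is odd, and $c=3$ implies $a=2$. So Lemma~\ref{split} applies to $N_c$ acting on $V$, with each $U_j$ chosen inside $V'$ or inside some $W_i$. Since $c\in\rho(N_c,V)$, some $A_j$ is not a $p$-group. As $n>1$, there is a non-zero $y\in Y$ centralized by $A_j$. Then $c$ occurs over $y$, a contradiction.

\step{5}{The final contradiction.}

Let $N=N_bN_c\le B$, and let $Z$ be an irreducible $N$-submodule of $W_1$. By Step~4, Proposition~\ref{two} applies to $N/\cent NZ$. Up to interchanging $b$ and $c$, we get $Z=Z_1\oplus\dots\oplus Z_m$ with $m\ge3$, whose top $X_0$ is a $p'$-group of order divisible by $b$. Let $k$ be as in that proposition, and take $z_2,z_3\in Z$ with $N_c$-orbits of lengths $k^2$ and $k^3$.

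Choose $\Lambda$ for $X$ as in Lemma~\ref{perm}(b). Let $v=v_2+\dots+v_n$, where $v_i\in W_i$ is conjugate to $z_2$ if $i\in\Lambda$, and to $z_3$ otherwise. Every $z\in\bigcup Z_j$ has an $N_c$-orbit of length $1$ or $k$. Lengths of $N_c$-orbits are preserved by $H$, so $H_{v+z}$ stabilizes both the index $1$ and the set $\Lambda$. Thus $a$ divides $|H:H_{v+z}|$, and $b$ does not occur over $v+z$.

Taking $z=0$, we see that $L=N_v$ has index prime to $b$ in $N$, and that $b\notin\rho(L)$. By It\^o's theorem, the image of $L$ in the $p'$-group $X_0$ has a normal Sylow $b$-subgroup, which is non-trivial. So some $Z_j$ lies in an $L$-orbit of length divisible by $b$. For $0\ne z\in Z_j$, the prime $b$ divides $|L:L_z|$, and $L_z=N_{v+z}$. Hence $b$ occurs over $v+z$, a contradiction.
\end{proof}

For the rest of this section, let $G$ be a group with $\oh pG=1$. Let $F$ and $\Phi$ be its Fitting and Frattini subgroups, and set $H=G/F$ and $V=\Irr(F/\Phi)$. By Gasch\"utz's theorem, $V$ is a faithful completely reducible $H$-module and $G/\Phi\cong V^*\rtimes H$. For a prime $t$, let $F_t$ and $V_t$ be the Sylow $t$-subgroups of $F$ and $V$, and let $N_t=\Oh{t'}H$.

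\begin{lemma}\label{frattini}
If a normal $t'$-subgroup of $H$ centralizes $V_t$, then its preimage in $G$ is $F_t\times L$, for a normal $t'$-subgroup $L$ of $G$.
\end{lemma}

\begin{proof}
Let $L$ be a Hall $t'$-subgroup of the preimage. The hypothesis gives $L\Phi\trianglelefteq G$. By the Frattini argument $G=\Phi\,\mathbf N_G(L)$, so $L\trianglelefteq G$.
\end{proof}

Call a prime \emph{deep} if it lies in $\rho(G)\setminus\rho(H,V)$. For a deep prime $s$, let $\tau(s)$ be the set of primes $t$ such that $N_s$ acts non-trivially on $V_t$. By Lemma~\ref{critical}, $s$ is $t$-critical for every $t\in\tau(s)$. Hence \emph{the sets $\tau(s)$ are pairwise disjoint}. If $\tau(s)=\emptyset$, then $s\nmid|H|$ and $F_s$ is a non-abelian Sylow subgroup of $G$. In either case $s\ne p$.

\begin{lemma}\label{deep}
Let $s$ be a deep prime that is non-adjacent in $\Delta(G)$ to another deep prime. Then $N_s=P\rtimes C$, where $C$ is an abelian $s$-group and $P$ is a direct product of normal $p$-subgroups $P_t$ of $H$, for $t\in\tau(s)$. Each $P_t$ acts trivially on $\Irr(F_u)$ for all $u\ne t$.
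\end{lemma}

\begin{proof}
We may assume that $N_s\ne1$. Let $r$ be the other deep prime, and suppose first that $s=2$ or $p=2$. By Lemma~\ref{critical}, $\tau(s)=\{s\}$ and no prime other than $s$ is critical for any characteristic. So $r\nmid|H|$. By Lemma~\ref{frattini}, the preimage of $N_s$ is $F_r\times L$, where $r\in\rho(F_r)$ and $s\in\rho(L)$. Then $r$ and $s$ are adjacent, a contradiction. Thus $s$ and $p$ are odd.

Let $N_s$ induce a group $N\ne1$ on an irreducible $N_s$-submodule $U$ of $V$. As $s\notin\rho(N,U)$, cases (b) and (c) of Lemma~\ref{types} do not arise. We now exclude case (d).

In that case $s=3$. Index the blocks by $\FF_8$, let $B$ be the kernel of $N$ on the blocks, and let $g\in N$ induce the Frobenius map. Then $g$ permutes cyclically the three non-trivial cosets $\Pi_1,\Pi_2,\Pi_3$ of $\FF_2$, in this order, and the stabilizer in $N/B$ of their union is cyclic of order $6$. Take vectors $y_i$ with support $\Pi_i$. Their sum is fixed by a Sylow $3$-subgroup of $N$, so its $B$-orbit is $g$-invariant. Comparing components, we see that $y_1+y_2$ is $B$-conjugate both to $(y_2+y_3)g^{-1}$ and to $(y_3+y_1)g$. Hence its $B$-orbit depends neither on $y_1$ nor on $y_2$; that is, $B$ is transitive on the vectors with support $\Pi_1\cup\Pi_2$. So $N_{y_1+y_2}$ maps onto the stabilizer of the affine plane $\Pi_1\cup\Pi_2$ in $\AG$, which is $\mathrm{Alt}(4)$. As $p$ is odd, this gives $3\in\rho(N,U)$, a contradiction.

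Thus Lemma~\ref{split} applies to $N_s=A\rtimes C$, and $P=A$ is a $p$-group. Let $P_t$ be the centralizer in $P$ of all the $V_u$ with $u\ne t$. Then $P$ is the direct product of the $P_t$, and the last assertion follows from Lemma~\ref{frattini}.
\end{proof}

\begin{lemma}\label{witness}
Let $s$ be as in Lemma~\ref{deep}. Then, for some $t\in\tau(s)\cup\{s\}$, there is $\theta\in\Irr(F_t)$ that forces $s$. If $t\ne s$, then $s$ divides the length of the $H$-orbit of $\theta$.
\end{lemma}

\begin{proof}
Call $\theta\in\Irr(F_t)$ \emph{good} if it is invariant under some Sylow $s$-subgroup $S$ of $G$ and, in case $t=s$, it is the restriction of a linear character of $S$. A character that is not good forces $s$. This is clear if $t\ne s$. If $t=s$, it holds because a character of $G$ of degree prime to $s$ has a linear constituent on $S$. Also, by Lemma~\ref{frattini}, all characters of $F_t$ are good if $t\notin\tau(s)\cup\{s\}$. So it suffices to reach a contradiction assuming that all characters of all the $F_t$ are good.

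Let $G_0$ be the preimage of $N_s=P\rtimes C$. Take $\theta=\prod\theta_t\in\Irr(F)$, with inertia subgroup $T$ in $G_0$. By Lemma~\ref{deep}, each $\theta_t$ is fixed by $C^{x_t}$ for some $x_t\in P_t$, where $P_t=1$ if $t\notin\tau(s)$. By the same lemma, $C^x$ fixes $\theta$ for $x=\prod x_t$. Hence $T$ contains a Sylow $s$-subgroup $S$ of $G$.

The Sylow $s$-subgroups of the inertia subgroup of $\theta_s$ are conjugate, so $\theta_s$ extends to a linear character of $S$, and then of $FS$. The character $\prod_{t\ne s}\theta_t$ extends to $FS/F_s$ by coprimality. So $\theta$ extends to $FS$, and therefore to $T$, because $T/F$ is a $\{p,s\}$-group. All characters of $T/F$ are linear. Thus the only degree of $G_0$ over $\theta$ is $|G_0:T|\theta(1)$, which is prime to $s$. As $\theta$ was arbitrary, $s\notin\rho(G_0)$. But $s\nmid|G:G_0|$ and $s\in\rho(G)$, a contradiction.
\end{proof}

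\begin{proof}[Proof of Theorem~B]
Since $\oh pG$ lies in the kernel of every character, we may assume that it is trivial and use the notation above. Part (b) is then Theorem~\ref{module}.

For (a), suppose that $\pi$ is an independent set of four vertices. By Theorem~\ref{module}, at least two of them are deep. Apply Lemma~\ref{witness} to each deep prime in $\pi$. By Lemma~\ref{product}, the prime $t$ obtained must be the same for all of them. Since $t$ lies in at most one set $\tau(s)$, we get
\[\pi=\{q,r,s,t\},\qquad q,r\in\rho(H,V),\qquad s,t\text{ deep},\qquad t\in\tau(s).\]
Moreover, there is $\lambda\in\Irr(F_t)$ with orbit length divisible by $s$. As $s$ and $t$ are non-adjacent, $\lambda$ is linear and is fixed by a Sylow $t$-subgroup of $H$. We will use $\lambda$ to enlarge $V$ to a module for which $q$, $r$ and $s$ are all vertices.

Let $M_0$ be the $H$-module of those linear characters of $F_t$ that are fixed by $N_t$. Since $t\notin\tau(t)$, we have $V_t\le M_0$. For the same reason, Lemma~\ref{deep} applied to $t$ shows that the normal $t$-complement of $N_t$ acts trivially on $\Irr(F_t)$. Hence $\lambda\in M_0$. The $\{p,s\}$-group $N_s$ acts coprimely on $M_0$. Inside $\Irr(F/F')$, set
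\[M_1=[M_0,N_s],\qquad M_2=\cent{V_t}{N_s}\times\prod_{u\ne t}V_u,\qquad M=M_1\times M_2.\]
Then $M_2\le V\le M$. The component of $\lambda$ in $M_1$ has the same stabilizer in $N_s$ as $\lambda$. Therefore $q,r,s\in\rho(H,M)$.

We claim that $\Delta(H,M)$ is a subgraph of $\Delta(G)$. Let $K$ be the intersection of the kernels in $F$ of the members of $M_1$. Then $F/K$ is an abelian $t$-group on which $N_s$ has no non-trivial fixed point. By the Frattini argument, the normalizer in $G/K$ of a Hall $t'$-subgroup of the preimage of $N_s$ is a complement to $F/K$. So each $\mu_1\in M_1$ extends to its inertia subgroup in $G$. So does each $\mu_2\in M_2$, because $G/\Phi$ splits over $F/\Phi$. The inertia subgroup of $\mu_1\mu_2$ is the intersection of these two subgroups, and $\mu_1\mu_2$ extends to it. Hence all the numbers \eqref{degrees} are degrees of $G$, as claimed.

Finally, let $\widetilde M_1$ be the direct sum of the composition factors of the $H$-module $M_1$. The action of $H$ on $M_1$ factors through the $t'$-group $H/N_t$. By coprime action, every subgroup of $H$ has the same number of fixed points on $M_1$ and on $\widetilde M_1$, so these are isomorphic $H$-sets (this is the argument of Hartley and Turull; see \cite[Theorem~3.31]{I}). It follows that $\widetilde M=\widetilde M_1\times M_2$ is a faithful completely reducible $H$-module with $\Delta(H,\widetilde M)=\Delta(H,M)$. But $\{q,r,s\}$ is an independent set of vertices of this graph, against Theorem~\ref{module}.
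\end{proof}

\section{Discussion of the examples}

For a group $G$ as in Theorem~A, the graph $\Delta_p(G)$ has two connected components. One is the isolated vertex $q$. The other is not complete, since it contains $p$ and $t$. So the completeness of the components of a disconnected graph, a standard consequence of P\'alfy's theorem, also fails for Brauer characters. The result of \cite{ACDKP} fails too, because the complement of $\Delta_p(G)$ contains a triangle.

Independent triples also occur in connected graphs. Let $Q$ be a non-abelian $\ell$-group, for a prime $\ell\nmid|G|$. In $\Delta_p(G\times Q)$ the vertex $\ell$ is adjacent to all the others, and $\{p,q,t\}$ remains independent.

The bound in Theorem~B(b) is attained as well. For instance, the wreath product $C_2\wr F_{42}$, formed with respect to the action on seven points, has trivial Frattini subgroup and no non-trivial normal $7$-subgroup. By \eqref{degrees} and \eqref{table}, its $7$-Brauer character degrees are $1$, $7$, $14$ and $21$, so $2$ and $3$ are non-adjacent vertices.

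The hypothesis of Theorem~A holds, among other cases, when $(x,q,p)$ is $(2,5,11)$, $(2,7,43)$, $(3,5,61)$ or $(2,11,683)$. We have not determined the full set of primes $p$ for which an independent triple can occur.

\end{document}
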